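\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Og}{\Omega}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eg}{\varepsilon}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\em Regularity and Quasistatic Evolutions for Phase-Field Fracture in Three-Dimensional Elasticity.}
\end{center}
\begin{center}
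Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The phase-field model of brittle fracture couples the elasticity system to a scalar equation with quadratic growth in the strain. Its regularity theory, and the convergence theory of the alternate minimization algorithm, need the strain in $L^p$ with $p$ above the dimension. This has confined them to scalar displacements or planar bodies. We prove the missing estimate in three dimensions, for every positive residual stiffness, mixed boundary conditions and the usual tension--compression splittings. It follows that the algorithm produces paths of uniformly bounded length, which converge to quasistatic evolutions obeying an energy balance. In linear elasticity, critical points are smooth in every dimension. The tool is a Calder\'on--Zygmund estimate in which the small mean oscillation hypothesis may fail on a bounded number of scales at each point.
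\end{abstract}

\section{Introduction}\label{intro}

Let $\Og\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary. Let $\Gamma$ be a nonempty relatively open subset of $\partial\Og$ whose relative boundary is smooth or empty. For a displacement $u:\Og\to\R^n$ with strain $e(u)=\sym Du$ and a phase field $v:\Og\to[0,1]$, we study the energy
\begin{equation}\label{energy}
\cF(u,v)=\int_\Og\Big[g(v)W_+(e(u))+W_-(e(u))+\tfrac12|Dv|^2+f(v)\Big]dx.
\end{equation}
With the stress $\sigma(\theta,\xi)=g(\theta)W_+'(\xi)+W_-'(\xi)$, the associated system is
\begin{equation}\label{sys}
\begin{cases}
-\Div\sigma(v,e(u))=0,\qquad -\Delta v+g'(v)W_+(e(u))+f'(v)\le0&\text{in }\Og,\\
u=U\text{ on }\Gamma,\qquad \sigma\nu=0\text{ on }\partial\Og\setminus\Gamma,
\end{cases}
\end{equation}
with the natural boundary condition for $v$. The material is sound where $v=1$ and broken where $v=0$. The inequality appears because $v$ can only decrease.

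Set $V=\{\phi\in H^1(\Og;\R^n):\phi=0\text{ on }\Gamma\}$. A pair $u\in U+V$, $v\in H^1(\Og;[0,1])$ is an {\em equilibrium} if
\[
\partial_u\cF(u,v)[\phi]=0\ \text{ for }\phi\in V,\qquad \partial_v\cF(u,v)[\psi]\le0\ \text{ for }0\le\psi\in H^1(\Og)\cap L^\infty(\Og).
\]
It is a {\em critical point} if the second relation is always an equality.

For $g(v)=\eta+v^2$ and $f(v)=c(1-v)^2$, \eqref{energy} is, up to a factor, the Ambrosio--Tortorelli functional \cite{AT} for an elastic body. The residual stiffness $\eta>0$ is very small in applications. Bourdin, Francfort and Marigo \cite{BFM} proposed to compute cracks by minimizing it alternately in $u$ and in $v$, and this is now a standard method in fracture mechanics.

Two basic questions are whether critical points are regular, and whether the algorithm converges, as the time step vanishes, to an evolution with an energy balance. Both depend on a bound for $e(u)$ in $L^p$ with $p>n$. Regarding $v$ as a measurable coefficient, one obtains some $p>2$ \cite{Me,HMW}, but the gain $p-2$ given by that theory tends to zero with $\eta$. This suffices in the plane, where Knees and Negri \cite{KN} and Almi and Negri \cite{AN} proved convergence of the algorithm. For scalar $u$, De Giorgi's theorem is available, and Babadjian, Millot and Rodiac \cite{BMR} proved smoothness of critical points in every dimension.

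For three-dimensional elasticity both questions have, to our knowledge, remained open. Evolutions can be built by global minimization \cite{Gc,TM}, but these may jump across energy barriers. Compactness arguments for alternating schemes yield an energy inequality; see \cite{Ro} for results of this type. The finer theory of Knees, Rossi and Zanini \cite{KRZ1,KRZ2} requires, when $n=3$, that $|Dv|^2$ be replaced by a stronger regularizing term.

We answer both questions for the unmodified energy. In particular:
\begin{itemize}
\item $\eta$ may be arbitrarily small and the load arbitrarily large;
\item the estimate with $p>3$ and the convergence theorem allow nonlinear stress laws, and allow the clamped and free parts of the boundary to meet;
\item any number of inner iterations may be used at each time step.
\end{itemize}

The starting point is an idea of Le \cite{Le}. To push the gradient of a solution of a strongly coupled system into $L^p$, $p>n$, one need not control the oscillation of the solution itself. It is enough that a suitable function $K$ of the solution have small mean oscillation in all small balls, since this smallness absorbs the critical term. We take $K(u,v)=v$, the only quantity on which the coefficients depend.

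In that form the hypothesis is out of reach. The one usable property of $v$ is that it is bounded and almost subharmonic, and the functions $(1-\eg/|x|)_+$ in $\R^3$ show that such functions have no common VMO modulus. We prove instead that the smallness fails on at most $N$ dyadic scales at each point, and that this is enough. The exceptional scales may vary from point to point and be arbitrarily small. To keep count of them we perform the absorption in a level set inequality, in the manner of Caffarelli and Peral \cite{CP}, and not through the weighted Gagliardo--Nirenberg inequality of \cite{Le}.

Our structural conditions are the following.
\begin{description}
\item[A)] $W_\pm$ are nonnegative convex $C^1$ functions on symmetric matrices, with Lipschitz gradients and $W_\pm(0)=0$. The sum $W_++W_-$ is uniformly convex.
\item[F)] $g,f\in C^2(\R)$ are convex, with bounded second derivatives. Moreover $g(0)>0$, $g'(0)=0$ and $f'(0)\le0$.
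\end{description}
These cover anisotropic linear elasticity, the volumetric--deviatoric splitting of \cite{AMM}, and the spectral splitting $W_\pm(\xi)=\frac\lambda2(\tr\xi)_\pm^2+\mu|\xi_\pm|^2$ of \cite{MWH}. The choice $f(v)=c(1-v)$ is also allowed. More can be said in the following case.
\begin{description}
\item[L)] $W_\pm$ are quadratic forms, and $\Gamma$ is a union of components of $\partial\Og$.
\end{description}

The main results are stated in Section~\ref{res}. Section~\ref{loc} contains the oscillation inequality for the phase field and two local gradient inequalities. The Calder\'on--Zygmund estimate is proved in Section~\ref{tech} and applied in Section~\ref{proofs}. Two auxiliary proofs are placed in Section~\ref{app}.

\section{Preliminaries and Main Results}\label{res}

Conditions A) and F) are assumed throughout. We write $\|\cdot\|$ for the norm of $H^1(\Og)$ and $\|\cdot\|_p$ for that of $L^p(\Og)$. Constants $C$ may depend on $\Og,\Gamma,W_\pm,g,f$ and the exponents. In statements about evolutions they also depend on $T$ and the load.

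For $\theta,\theta'\in[0,1]$ we have $\sigma(\theta,0)=0$ and, with $c_0>0$,
\begin{equation}\label{mono}
\begin{aligned}
(\sigma(\theta,\xi)-\sigma(\theta,\xi')):(\xi-\xi')&\ge c_0|\xi-\xi'|^2,\\
|\sigma(\theta,\xi)-\sigma(\theta',\xi')|&\le C|\xi-\xi'|+C|\theta-\theta'||\xi|.
\end{aligned}
\end{equation}
Korn's inequality $\|\phi\|\le C\|e(\phi)\|_2$ holds on $V$. Define
\[
q_*=\infty\ \text{ if L) holds},\qquad q_*=2+\frac4n\ \text{ otherwise}.
\]
Thus $q_*>n$ whenever $n\le3$ or L) holds.

Let $\Lambda=|f'(0)|$, and let $\cS$ be the set of $v\in H^1(\Og;[0,1])$ such that
\begin{equation}\label{sub}
\int_\Og Dv\cdot D\psi\,dx\le\Lambda\int_\Og\psi\,dx\quad\text{for all }0\le\psi\in H^1(\Og).
\end{equation}
This set is convex and closed, and $\psi=v$ shows that it is bounded in $H^1$. Since $g'W_+\ge0$ and $f'\ge-\Lambda$ on $[0,1]$, the phase field of every equilibrium belongs to $\cS$.

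Our first result is the uniform strain estimate.

\begin{theorem}\label{thm1}
Let $2<p<q_*$, $U\in W^{1,p}(\Og;\R^n)$ and $v\in\cS$. Then the minimizer $u$ of $\cF(\cdot,v)$ on $U+V$ satisfies
\[
\|Du\|_p\le C\|DU\|_p,
\]
with $C$ independent of $v$ and $U$. In particular, if $n=3$ and $U\in W^{1,p}$ for some $p>3$, the displacement of every equilibrium is H\"older continuous on $\bar\Og$.
\end{theorem}

Unlike the exponents in \cite{Me,HMW}, $q_*$ does not depend on the residual stiffness. Unlike the estimates for coefficients of small mean oscillation \cite{CP,BW}, the constant involves no modulus of continuity of $v$.

\begin{corol}\label{smooth}
Assume L), and let $g,f$ and $U$ be smooth. Then, for every $n\ge2$, each critical point of $\cF$ belongs to $C^\infty(\bar\Og)$.
\end{corol}

This is the counterpart for elasticity of the scalar regularity theorem of \cite{BMR}.

We turn to evolutions. Assume
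\begin{equation}\label{load}
n<p<q_*,\qquad U\in C^1([0,T];W^{1,p}(\Og;\R^n)),
\end{equation}
and write $\cF(t,w,v)=\cF(U(t)+w,v)$ for $w\in V$. We say that $(t,w,v)$ is an equilibrium if $(U(t)+w,v)$ is one. The power of the load is
\[
\cP(t,w,v)=\int_\Og\sigma\big(v,e(U(t)+w)\big):e(\dot U(t))\,dx .
\]

Fix an equilibrium $(0,w_0,v_0)$. Choose times $0=t_0<\dots<t_{k_0}=T$ with mesh $\tau$, and numbers $m_k\in\{1,2,\dots,\infty\}$. At time $t_k$ the algorithm starts from $(w_{k,0},v_{k,0})=(w_{k-1},v_{k-1})$ and performs $m_k$ iterations of
\begin{equation}\label{AM}
w_{k,i}=\operatorname*{argmin}_{w\in V}\cF(t_k,w,v_{k,i-1}),\qquad
v_{k,i}\in\operatorname*{argmin}_{0\le v\le v_{k,i-1}}\cF(t_k,w_{k,i},v).
\end{equation}
Then $(w_k,v_k)$ is the last iterate, or the limit of the iterates if $m_k=\infty$.

\begin{theorem}\label{thm2}
Assume \eqref{load}. The limits just mentioned exist in $V\times H^1(\Og)$, and
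\[
\sum_{k,i}\big(\|w_{k,i}-w_{k,i-1}\|+\|v_{k,i}-v_{k,i-1}\|\big)\le C,
\]
with $C$ independent of the partition and of the numbers $m_k$.
\end{theorem}

Join the states by a polygon in $\R\times V\times H^1(\Og)$. For each $k$ it first moves $t$ from $t_{k-1}$ to $t_k$, and then moves $w$ and $v$ in turn according to \eqref{AM}. By Theorem~\ref{thm2}, all these polygons can be parametrized by arc length on one interval $[0,S]$, remaining constant once the final state is reached.

\begin{theorem}\label{thm3}
Assume \eqref{load}. Every sequence of polygons with $\tau\to0$ has a subsequence converging uniformly in $\R\times V\times H^1(\Og)$ to a Lipschitz curve $\gamma=(t,w,v)$ starting at $(0,w_0,v_0)$. Along it $t$ is nondecreasing, $t(S)=T$, and $v$ is nonincreasing. The function $E(s)=\cF(\gamma(s))$ is Lipschitz, and the following hold.
\begin{description}
\item[i)] $\gamma(s)$ is an equilibrium unless $t$ is constant in a neighborhood of $s$.
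\item[ii)] $E'\le\cP(\gamma)t'$ almost everywhere. At almost every $s$ for which $\gamma(s)$ is an equilibrium,
\[
E'=\cP(\gamma)t',\qquad \partial_v\cF(\gamma)[v']=0.
\]
\item[iii)] Suppose that $W_\pm$ are quadratic forms, $g,f$ are quadratic polynomials and $f''>0$. With $u=U(t)+w$, put
\[
|\phi|_v^2=2\int_\Og(g(v)W_++W_-)(e(\phi))\,dx,\quad
|\psi|_u^2=\int_\Og|D\psi|^2+\big(g''W_+(e(u))+f''\big)\psi^2dx,
\]
\[
\alpha=\sup_{\phi\in V,\ |\phi|_v\le1}-\partial_w\cF(\gamma)[\phi],\qquad
\beta=\sup_{\psi\le0,\ |\psi|_u\le1}-\partial_v\cF(\gamma)[\psi].
\]
Then, almost everywhere,
\begin{equation}\label{BV}
E'=\cP(\gamma)t'-\alpha\,|w'|_v-\beta\,|v'|_u .
\end{equation}
\end{description}
\end{theorem}

Statements i) and ii) are the phase-field form of Griffith's criterion. Energy is lost only on the intervals where $t$ is constant, which represent jumps, and a jump never climbs an energy barrier. Statement iii) is the parametrized balanced viscosity identity obtained in \cite{KN} for $n=2$. Here it holds for the Ambrosio--Tortorelli functional in three dimensions with mixed boundary conditions.

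We point out the limits of these results. The constants depend on $g(0)>0$. The planar results \cite{KN,AN} allow rougher domains. For nonquadratic energies we do not derive a slope identity along jumps, as \cite{AN} does in the plane. Models with an $L^2$ viscosity in the equation for $v$ are not covered, because \eqref{sub} then fails.

\section{A general local mean oscillation inequality}\label{loc}

Fix a small $\ell_0>0$, depending only on $\Og$ and $\Gamma$. Let $\cD$ be the family of half-open dyadic cubes of sides $2^{-j}\ell_0$, $j\ge0$, that meet $\Og$. We write $aQ$ for the concentric dilate of $Q$. Gradients and right hand sides are extended by zero outside $\Og$. For measurable $v:\Og\to[0,1]$ set
\[
\omega(Q)=\min_{\theta\in[0,1]}\frac1{|Q|}\int_{\Og\cap4Q}|v-\theta|\,dx .
\]

The use of the weak Harnack inequality to find scales of small oscillation is classical for diagonal systems; see \cite{Ca}. We need it in the following summed form.

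\begin{lemma}\label{osc}
If $v\in\cS$, then $\sum_{Q\in\cD,\ Q\ni x}\omega(Q)\le C$ for every $x\in\Og$, with $C$ independent of $v$.
\end{lemma}

\begin{proof}
Let $\pi$ be the reflection across $\partial\Og$ in a tubular neighborhood, and extend $v$ by $v\circ\pi$ to a neighborhood $\Og'$ of $\bar\Og$. For $0\le\psi\in C_c^\infty(\Og')$, test \eqref{sub} with $\psi+\psi\circ\pi$, where the second term is zero away from the boundary. A change of variables gives $-\Div(bDv)\le C\Lambda$ in $\Og'$. The matrix $b$ is bounded, uniformly elliptic and depends only on $\Og$.

The weak Harnack inequality \cite[Theorem 8.18]{GT} states that if $h\ge0$ and $-\Div(bDh)\ge-C\Lambda$ in $B_{4\rho}$, then
\[
\rho^{-n}\int_{B_{2\rho}}h\,dx\le C\Big(\operatorname*{ess\,inf}_{B_\rho}h+\Lambda\rho^2\Big).
\]
Let $Q\ni x$ have side $\ell$ and put $\rho=3\sqrt n\,\ell$, so that $4Q\subset B_\rho(x)$. Write $m(\rho)=\operatorname{ess\,sup}_{B_\rho(x)}v$. Taking $h=m(4\rho)-v$ gives
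\[
\omega(Q)\le C\big(m(4\rho)-m(\rho)+\Lambda\rho^2\big).
\]
Since $m$ is monotone with values in $[0,1]$, the sum over dyadic $\ell$ telescopes.
\end{proof}

\begin{rem}\label{W1n}
A bound in $W^{1,n}$, the type of condition used in \cite{Le} to check the oscillation hypothesis, also limits the number of scales with large oscillation. Extend $v$ to a $W^{1,n}$ function on $\R^n$. Let $Q_j\ni x$ be the cube of generation $j$, let $\rho_j$ be the radius above, and let $b_j$ be the $L^n$ norm of $Dv$ on $B_{\rho_j}(x)\setminus B_{\rho_{j+1}}(x)$. The Poincar\'e and H\"older inequalities give $\omega(Q_j)\le C\sum_{i\ge j}2^{-(n-1)(i-j)}b_i$. Hence $\sum_j\omega(Q_j)^n\le C\|v\|_{W^{1,n}}^n$.
\end{rem}

Next we consider solutions $w\in V$ of
\begin{equation}\label{eq}
\int_\Og\sigma(v,e(w)):e(\phi)\,dx=\int_\Og H:e(\phi)\,dx\quad\text{for all }\phi\in V.
\end{equation}

\begin{lemma}\label{gehring}
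There is $p_1>2$ such that, for every measurable $v:\Og\to[0,1]$, $p_0\in(2,p_1]$, $H\in L^{p_0}$ and $Q\in\cD$,
\begin{equation}\label{RH}
\Big(\avg{4Q}|Dw|^{p_0}\Big)^{1/p_0}\le C\Big(\avg{5Q}|Dw|^2\Big)^{1/2}+C\Big(\avg{5Q}|H|^{p_0}\Big)^{1/p_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a small ball of radius $\rho$ and $\zeta$ a cutoff function for $B,2B$. Let $c$ be a constant vector, equal to zero if $2B$ meets $\Gamma$. Test \eqref{eq} with $\zeta^2(w-c)$ and apply Korn's inequality to $\zeta(w-c)\in V$. This gives
\[
\int_B|Dw|^2\le C\rho^{-2}\int_{\Og\cap2B}|w-c|^2+C\int_{2B}|H|^2 .
\]
If $2B$ meets $\Gamma$, then $\Gamma\cap3B$ has surface measure comparable to $\rho^{n-1}$. In either case the Sobolev--Poincar\'e inequality, with $2_*=2n/(n+2)$ and a suitable admissible $c$, yields
\[
\Big(\avg{B}|Dw|^2\Big)^{1/2}\le C\Big(\avg{10B}|Dw|^{2_*}\Big)^{1/2_*}+C\Big(\avg{10B}|H|^2\Big)^{1/2}.
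\]
By Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gia}, such an inequality for all small balls implies \eqref{RH} with $B,2B$ in place of $4Q,5Q$. A covering finishes the proof.
\end{proof}

The last ingredient concerns a constant phase field. Let $V_Q$ be the space of $\phi\in V$ that vanish almost everywhere outside $4Q$.

\begin{lemma}\label{frozen}
Let $2<q<q_*$, $\theta\in[0,1]$ and $Q\in\cD$. If $z\in V$ and $\int_\Og\sigma(\theta,e(z)):e(\phi)\,dx=0$ for all $\phi\in V_Q$, then
\[
\Big(\avg{3Q}|Dz|^q\Big)^{1/q}\le C\Big(\avg{4Q}|Dz|^2\Big)^{1/2}.
\]
\end{lemma}

The proof is given in Section~\ref{app}.

\section{The main technical theorem}\label{tech}

In this section $v:\Og\to[0,1]$ is only measurable. Given $\delta>0$, we call $Q\in\cD$ {\em bad} if $\omega(Q)>\delta$, and {\em good} otherwise. The smallness of the mean oscillation in all small balls is replaced by the following condition.
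\begin{description}
\item[M)] Each point of $\Og$ belongs to at most $N$ bad cubes.
\end{description}

\begin{theorem}\label{main}
For $2<p<q_*$ there are $\delta>0$ and $C_*>1$, independent of $v$ and $N$, with the following property. If M) holds and $w\in V$ solves \eqref{eq} with $H\in L^p$, then
\[
\|Dw\|_p\le C_*^{N+1}\|H\|_p.
\]
\end{theorem}

It is essential that $\delta$ does not depend on $N$, because Lemma~\ref{osc} gives M) only with $N$ of order $1/\delta$.

Fix $q\in(p,q_*)$ and $p_0\in(2,\min\{p,p_1\})$. Let $\cM$ be the uncentered maximal operator over cubes, and put
\[
a(Q)=\avg{3Q}|Dw|^2,\qquad G=\big(\cM|H|^{p_0}\big)^{2/p_0}.
\]
We work with the finitely many cubes of generation at most $J$, and obtain bounds independent of $J$. Let $k(Q)$ be the number of bad cubes containing $Q$, including $Q$ itself. By M), $k(Q)\le N$. Define
\[
E_k(\lambda)=\bigcup\{Q:\ k(Q)\le k,\ a(Q)>\lambda\},\qquad E_{-1}(\lambda)=\emptyset .
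\]
The theorem rests on two claims about the maximal cubes of $E_k(\lambda)$.
\begin{description}
\item[Claim 1] In a good cube where the data are small, a higher level set occupies only a small fraction.
\item[Claim 2] A bad cube lies in a level set of index $k-1$.
\end{description}
Claim 1 produces a term that can be absorbed, and Claim 2 permits an induction on $k$. We begin with Claim 1.

\begin{lemma}\label{good}
There are $R>1$ and $\delta,\eg\in(0,1)$ with the following property. If $Q$ is good and
\begin{equation}\label{small}
\avg{5Q}|Dw|^2\le2^n\lambda,\qquad\Big(\avg{5Q}|H|^{p_0}\Big)^{2/p_0}\le\eg\lambda,
\end{equation}
then
\[
\big|\{\cM(|Dw|^21_{3Q})>R\lambda\}\big|\le\tfrac12R^{-p/2}|Q|.
\]
\end{lemma}

\begin{proof}
Let $\theta$ attain the minimum in $\omega(Q)$. Minimizing $\cF(w+\phi,\theta)$ over $\phi\in V_Q$, we find $z=w+\phi$ as in Lemma~\ref{frozen}. By \eqref{mono} and \eqref{eq},
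\[
c_0\int_\Og|e(\phi)|^2\le-\int_\Og\sigma(\theta,e(w)):e(\phi)
=\int_\Og\big[\sigma(v,e(w))-\sigma(\theta,e(w))-H\big]:e(\phi).
\]
We use Korn's inequality, then H\"older's inequality with $|v-\theta|\le1$, and then \eqref{RH} and \eqref{small}. This gives
\[
\int_\Og|D\phi|^2\le C\int_{\Og\cap4Q}\big(|v-\theta|^2|Dw|^2+|H|^2\big)\le C\big(\delta^{1-2/p_0}+\eg\big)\lambda|Q|.
\]
In particular $\int_{4Q}|Dz|^2\le C\lambda|Q|$. Lemma~\ref{frozen} then gives $\int_{3Q}|Dz|^q\le C\lambda^{q/2}|Q|$.

Now $|Dw|^2\le2|D\phi|^2+2|Dz|^2$, and $\cM$ is of weak types $(1,1)$ and $(q/2,q/2)$. The measure to be estimated is therefore at most
\[
C\big[R^{-1}(\delta^{1-2/p_0}+\eg)+R^{-q/2}\big]|Q|,
\]
with $C$ independent of $R,\delta,\eg$. Since $q>p$, we can fix $R$ with $CR^{-q/2}\le\frac14R^{-p/2}$. We then take $\delta$ and $\eg$ small.
\end{proof}

The next lemma proves Claim 2 and combines the two claims. Let $\lambda_0$ be the largest value of $a(Q)$ among the cubes of side $\ell_0$.

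\begin{lemma}\label{level}
For $0\le k\le N$ and $\lambda>\lambda_0$,
\begin{equation}\label{goodl}
|E_k(R\lambda)|\le\tfrac12R^{-p/2}|E_k(\lambda)|+|E_{k-1}(2^{-n}\lambda)|+|\{G>\eg\lambda\}|.
\end{equation}
\end{lemma}

\begin{proof}
The set $E_k(\lambda)$ is the disjoint union of the maximal cubes $Q$ with $k(Q)\le k$ and $a(Q)>\lambda$. Since $\lambda>\lambda_0$, each of them has a parent $\hat Q\in\cD$. We have $k(\hat Q)\le k$ and $5Q\subset3\hat Q$. Hence, by maximality,
\begin{equation}\label{parent}
2^{-n}\lambda<2^{-n}a(Q)\le a(\hat Q)\le\lambda .
\end{equation}
In particular the first inequality of \eqref{small} holds. There are three cases.

If $Q$ is bad, then $k(\hat Q)=k(Q)-1\le k-1$. So $Q\subset E_{k-1}(2^{-n}\lambda)$ by \eqref{parent}.

If the second inequality of \eqref{small} fails, then $Q\subset\{G>\eg\lambda\}$.

In the remaining case Lemma~\ref{good} applies to $Q$. A point of $Q\cap E_k(R\lambda)$ lies in a cube $P$ with $k(P)\le k$ and $a(P)>R\lambda$. Maximality gives $P\subset Q$, hence $3P\subset3Q$, and so $\cM(|Dw|^21_{3Q})>R\lambda$ at that point. Therefore $|Q\cap E_k(R\lambda)|\le\frac12R^{-p/2}|Q|$.

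Since $E_k(R\lambda)\subset E_k(\lambda)$, summing over $Q$ gives \eqref{goodl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
I_k=\frac p2\int_0^\infty\lambda^{p/2-1}|E_k(\lambda)|\,d\lambda .
\]
This is finite, because only finitely many cubes are involved. Testing \eqref{eq} with $w$ gives $\lambda_0\le C\|H\|_p^2$. Since $p>p_0$, the maximal theorem gives $\int G^{p/2}\le C\|H\|_p^p$.

Multiply \eqref{goodl} by $\frac p2R^{p/2}\lambda^{p/2-1}$ and integrate over $\lambda>\lambda_0$. For $\lambda\le\lambda_0$ use $|E_k|\le C$. We obtain
\[
I_k\le\tfrac12I_k+CI_{k-1}+C\|H\|_p^p,\qquad I_{-1}=0 .
\]
By induction, $I_N\le C^{N+1}\|H\|_p^p$ for a larger constant $C$.

Let $Q_J(x)$ be the cube of generation $J$ containing $x$. By M), $\int_\Og a(Q_J(x))^{p/2}dx\le I_N$. As $J\to\infty$, $a(Q_J(x))\to|Dw(x)|^2$ almost everywhere. Fatou's lemma completes the proof.
\end{proof}

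\begin{rem}
By Remark~\ref{W1n}, the theorem also applies to $v\in W^{1,n}(\Og;[0,1])$. The constant then depends on $v$ only through its $W^{1,n}$ norm.
\end{rem}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\delta$ from Theorem~\ref{main}. By Lemma~\ref{osc}, M) holds for all $v\in\cS$ with one $N\le C/\delta$. The function $w=u-U$ solves \eqref{eq} with $H=\sigma(v,e(w))-\sigma(v,e(u))$, and $|H|\le C|DU|$ by \eqref{mono}. Theorem~\ref{main} gives the estimate. For $n=3$ we have $q_*\ge10/3$, so the last assertion follows from Morrey's embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
By Theorem~\ref{thm1}, $Du\in L^p$ for every finite $p$. So $v$ solves a Neumann problem with right hand side in every $L^p$, and $v\in C^{1,a}(\bar\Og)$ for $0<a<1$. The equation for $u$ is linear and coercive, with a pure displacement or pure traction condition on each boundary component. By Schauder theory \cite{ADN}, $v\in C^{j,a}$ with $j\ge1$ implies $u\in C^{j+1,a}$, which in turn implies $v\in C^{j+2,a}$. Induction on $j$ completes the proof.
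\end{proof}

From now on we assume \eqref{load} and put $r=2p/(p-2)$. Since $p>n$, the embedding $H^1\subset L^r$ is compact. This is where the estimate of Theorem~\ref{thm1} is needed.

Let $\bw(t,v)$ be the minimizer of $\cF(t,\cdot,v)$. By Theorem~\ref{thm1}, $\|D\bw(t,v)\|_p\le C_1$ for all $t\in[0,T]$ and $v\in\cS$. Define the closed convex set
\[
\cK=\{(t,w,v)\in[0,T]\times V\times\cS:\ \|Dw\|_p\le C_1\}.
\]
We call a point of $\cK$ {\em stable} if $\partial_v\cF[\psi]\le0$ there for all $0\le\psi\in H^1$.

\begin{lemma}\label{lip}
The maps $\partial_w\cF$ and $\partial_v\cF$ are Lipschitz from $\cK$ into $V^*$ and $(H^1)^*$. Moreover:
\begin{description}
\item[a)] For $v,\tilde v\in\cS$ we have $\|\bw(t,v)-\bw(\tilde t,\tilde v)\|\le C(|t-\tilde t|+\|v-\tilde v\|_r)$.
\item[b)] Let $(\tilde t,\tilde w,\tilde v)\in\cK$ be stable, let $\|Dw\|_p\le C_1$, and let $v$ minimize $\cF(t,w,\cdot)$ under $0\le v\le\tilde v$. Then $(t,w,v)$ belongs to $\cK$, is stable, and satisfies
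\begin{equation}\label{VI}
\partial_v\cF(t,w,v)[\varphi-v]\ge0\quad\text{for all }\varphi\in H^1,\ \varphi\le\tilde v,
\end{equation}
\begin{equation}\label{vstep}
\|v-\tilde v\|\le C\big(|t-\tilde t|+\|w-\tilde w\|+\|v-\tilde v\|_1\big).
\end{equation}
\end{description}
\end{lemma}

\begin{proof}
Write $u=U(t)+w$ and $\tilde u=U(\tilde t)+\tilde w$. Since $\frac12+\frac1p+\frac1r=1$, H\"older's inequality gives
\begin{equation}\label{holder}
\|\psi\,e(u)\|_2\le C\|\psi\|_r,\qquad
\int_\Og|W_+(e(u))-W_+(e(\tilde u))||\psi|\le C\|u-\tilde u\|\,\|\psi\|_r .
\end{equation}
With \eqref{mono}, these give the Lipschitz bounds.

For a), subtract the equations of the two minimizers, test with their difference, and use \eqref{mono}, Korn's inequality and the first bound in \eqref{holder}.

For b), note that by F) the energy does not increase when $\varphi$ is replaced by $\varphi_+$. So $v$ is a minimizer among all $\varphi\le\tilde v$, which gives \eqref{VI}. Taking $\varphi=v-\psi$ with $\psi\ge0$ gives stability, and hence $v\in\cS$.

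Now let $\psi=\tilde v-v\ge0$. Stability of the old state and \eqref{VI} give
\[
\partial_v\cF(\tilde u,\tilde v)[\psi]\le0\le\partial_v\cF(u,v)[\psi].
\]
Since $g'$ and $f'$ are nondecreasing, it follows that
\[
\|D\psi\|_2^2\le\int_\Og g'(\tilde v)\big[W_+(e(u))-W_+(e(\tilde u))\big]\psi\le C\|u-\tilde u\|\,\|\psi\| .
\]
Together with $\|\psi\|\le C(\|D\psi\|_2+\|\psi\|_1)$, this proves \eqref{vstep}.
\end{proof}

With Lemma~\ref{lip} available, the length is bounded by the summation argument of \cite{KN}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $(t_{k-1},w_{k-1},v_{k-1})\in\cK$ is stable, as it is for $k=1$. By Lemma~\ref{lip} and induction on $i$, so is each $(t_k,w_{k,i},v_{k,i})$ with $i\ge1$. Put $\psi_{k,i}=v_{k,i-1}-v_{k,i}\ge0$ and
\[
d_{k,0}=\|w_{k-1}-\bw(t_{k-1},v_{k-1})\|,\qquad d_{k,i}=\|w_{k,i}-\bw(t_k,v_{k,i})\|\quad(i\ge1).
\]
Let $\tau_{k,1}=t_k-t_{k-1}$, and $\tau_{k,i}=0$ for $i>1$. Since $w_{k,i}=\bw(t_k,v_{k,i-1})$, Lemma~\ref{lip} gives
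\begin{equation}\label{incr}
\|w_{k,i}-w_{k,i-1}\|+\|\psi_{k,i}\|\le C\big(d_{k,i-1}+\tau_{k,i}+\|\psi_{k,i}\|_1\big),\qquad d_{k,i}\le C\|\psi_{k,i}\|_r .
\end{equation}
By compactness of the embedding, $\|\psi\|_r\le\eg\|\psi\|+C(\eg)\|\psi\|_1$ for every $\eg>0$. For small $\eg$ we deduce
\begin{equation}\label{contr}
d_{k,i}\le\tfrac12d_{k,i-1}+C\big(\tau_{k,i}+\|\psi_{k,i}\|_1\big).
\end{equation}
The phase fields decrease and stay in $[0,1]$, so $\sum\|\psi_{k,i}\|_1\le|\Og|$.

If $m_k=\infty$, then \eqref{contr} gives $\sum_id_{k,i}<\infty$, and the iterates converge by \eqref{incr}. By Lemma~\ref{lip} the limit lies in $\cK$, is stable, and has $d_{k+1,0}=0$. If $m_k<\infty$, then $d_{k+1,0}=d_{k,m_k}$. In both cases the induction on $k$ continues.

Finally, sum \eqref{contr} over all $k$ and $i$, and use $d_{1,0}=0$. This gives
\begin{equation}\label{sumd}
\sum_{k,i}d_{k,i-1}\le C(T+|\Og|).
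\end{equation}
The theorem now follows from \eqref{incr}.
\end{proof}

To pass to the limit in the energy we need strong compactness.

\begin{lemma}\label{compact}
All the polygons lie in one compact subset of $\cK$.
\end{lemma}

\begin{proof}
Let $A:H^1\to(H^1)^*$ be given by $\langle Av,\varphi\rangle=\int_\Og(Dv\cdot D\varphi+v\varphi)$. On $\cS$ we have $Av\le\Lambda+1$. In particular $\mu_0=\Lambda+1-Av_0$ is a nonnegative element of $(H^1)^*$.

For a given polygon let $\Sigma=\sup_{k,i}|e(u_{k,i})|^2$, where $u_{k,i}=U(t_k)+w_{k,i}$. Bound $\Sigma$ by $|e(U(0)+w_0)|^2$ plus the sum of the absolute values of the successive increments of $|e(u_{k,i})|^2$. Since $\frac1{r'}=\frac12+\frac1p$, H\"older's inequality and Theorem~\ref{thm2} give $\|\Sigma\|_{r'}\le C$.

By \eqref{VI}, $v=v_{k,i}$ solves the obstacle problem of Lemma~\ref{LS} below, with obstacle $v_{k,i-1}$ and right hand side
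\[
\Xi=v-g'(v)W_+(e(u_{k,i}))-f'(v)\ge-C(1+\Sigma).
\]
Apply that lemma with $\Theta=-\mu_0-C(1+\Sigma)$, noting that $Av_0\ge\Theta$. By induction, $\Theta\le Av\le\Lambda+1$ for all iterates. These bounds pass to limits and to convex combinations. Hence every phase field $v$ on every polygon satisfies
\[
|\langle Av,\varphi\rangle|\le\langle\mu_0,|\varphi|\rangle+C\|\varphi\|_r\quad\text{for all }\varphi\in H^1 .
\]

Any sequence $v^j$ of such fields has a subsequence converging weakly in $H^1$ to some $v$. Then $\varphi^j=v^j-v\to0$ in $L^r$, and $|\varphi^j|\rightharpoonup0$ in $H^1$. So
\[
\|\varphi^j\|^2=\langle Av^j,\varphi^j\rangle-\langle Av,\varphi^j\rangle\to0 .
\]

Finally, every $w$ on a polygon is a convex combination of two points of $\bw([0,T]\times\cS)$. This set is compact in $V$ by Lemma~\ref{lip} a), because $\cS$ is compact in $L^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
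By Lemma~\ref{compact} and the Arzel\`a--Ascoli theorem, a subsequence $\gamma^j=(t^j,w^j,v^j)$ converges uniformly to a Lipschitz curve $\gamma$ in $\cK$. The derivatives converge weakly$^*$. Monotonicity and the endpoint values pass to the limit. By Lemma~\ref{lip}, $E$ is Lipschitz and
\begin{equation}\label{chain}
E'=\cP(\gamma)t'+\partial_w\cF(\gamma)[w']+\partial_v\cF(\gamma)[v']\quad\text{a.e.}
\end{equation}

{\em Proof of i).} The function
\[
\mathcal R=\|\partial_w\cF\|_{V^*}+\sup\{\partial_v\cF[\psi]:\psi\ge0,\ \|\psi\|\le1\}
\]
is nonnegative and Lipschitz on $\cK$, and it vanishes exactly at equilibria. On the segment where $t^j$ moves from $t_{k-1}$ to $t_k$, we have $\mathcal R\le C(d_{k,0}+\tau)$. By \eqref{sumd},
\[
\int_0^S\mathcal R(\gamma^j)(t^j)'\,ds\le C\tau\Big(\sum_kd_{k,0}+T\Big)\le C\tau\to0 .
\]
So $\int_0^S\mathcal R(\gamma)t'\,ds=0$. Since $\mathcal R(\gamma)$ is continuous, i) follows.

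{\em Proof of ii).} On a segment where $w$ or $v$ moves, $\cF$ is convex and attains its minimum at the final point, so it is nonincreasing. Hence
\[
s\mapsto\cF(\gamma^j(s))-\int_0^s\cP(\gamma^j)(t^j)'
\]
is nonincreasing. The functions $\cF$ and $\cP$ are continuous on $\cK$, so this property passes to the limit. Thus $E'\le\cP(\gamma)t'$.

At an equilibrium, $\partial_w\cF=0$, and $\partial_v\cF[v']\ge0$ because $v'\le0$. Comparison with \eqref{chain} gives both equalities.

{\em Proof of iii).} We first check \eqref{BV} on the polygons. It is clear where $t$ moves. On a $v$-segment put $\psi=v_{k,i}-v_{k,i-1}\le0$. By \eqref{VI}, $\partial_v\cF[\chi]\ge0$ at the final point for all $\chi\le0$, with equality for $\chi=\psi$. The energy is quadratic in $v$, with Hessian $|\cdot|_u^2$. So at the point $v_{k,i}-\lambda\psi$, $0\le\lambda\le1$, we have
\[
-\partial_v\cF[\chi]\le\lambda|\psi|_u|\chi|_u\quad\text{for all }\chi\le0,
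\]
with equality for $\chi=\psi$. This is \eqref{BV} on that segment. The $w$-segments are treated in the same way, without the sign constraint.

The slopes $\alpha,\beta$ are bounded on $\cK$. They are lower semicontinuous, being suprema of continuous functions. Write $2W_\pm(\xi)=|L_\pm\xi|^2$ with $L_\pm$ linear. Then $|w'|_v$ and $|v'|_u$ are the $L^2(\Og)$ norms of
\[
X=\big(g(v)^{1/2}L_+e(w'),\,L_-e(w')\big),\qquad
Y=\big(Dv',\,(g''W_+(e(u))+f'')^{1/2}v'\big).
\]
The corresponding $X^j,Y^j$ are bounded in $L^2((0,S)\times\Og)$. They converge weakly to $X,Y$, since the coefficients converge strongly in $L^2$ and the derivatives converge weakly. Also $\min\{\alpha^j,\alpha\}\to\alpha$ and $\min\{\beta^j,\beta\}\to\beta$ pointwise and boundedly. Weak lower semicontinuity of the norm of $L^1(0,S;L^2)$ therefore gives
\[
E(S)+\int_0^S\big(\alpha|w'|_v+\beta|v'|_u\big)ds\le E(0)+\int_0^S\cP(\gamma)t'\,ds .
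\]
By \eqref{chain}, $E'\ge\cP(\gamma)t'-\alpha|w'|_v-\beta|v'|_u$ almost everywhere. The two inequalities together give \eqref{BV}.
\end{proof}

\section{Appendix}\label{app}

We first prove the estimate for a constant phase field. The one-sided translation in Step 2 follows the method of Savar\'e \cite{Sa}. Half a derivative in every direction would give only $q<3$ when $n=3$. The full derivative along the edge of $\Gamma$ is what carries the exponent above $3$.

\begin{proof}[Proof of Lemma~\ref{frozen}]
Under L), the system is linear and coercive, with constant coefficients and a pure boundary condition near each boundary point. Solutions of such problems obey local estimates of every $H^j$ norm by the $H^1$ norm, up to the boundary \cite[Chapter 4]{McL}. We rescale, and either subtract a constant or use Poincar\'e's inequality. This bounds $\sup_{3Q}|Dz|$ by the right hand side in the lemma.

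In the general case, choose a finite atlas of smooth charts $x=\Phi(y)$ in which $\Og$ becomes $\{y_n>0\}$ and $\Gamma$ becomes $\{y_n=0,\ y_{n-1}<y_*\}$, with $y_*\in\{-\infty,0,\infty\}$. Interior charts do not meet $\{y_n=0\}$. By covering and rescaling, it suffices to consider the part of a unit cube lying in $\{y_n>0\}$. There $z$ is a local minimizer of
\[
\mathcal J(z)=\int\Psi(y,Dz)\,dy,\qquad \Psi(y,P)=(g(\theta)W_++W_-)\big(\sym(PB(y))\big)\,|\det B(y)|^{-1}.
\]
Here $B=(D\Phi)^{-1}$, and rescaling does not increase its Lipschitz constant. The flux $b=\Psi_P$ satisfies $b(y,0)=0$ and
\begin{equation}\label{b}
\begin{aligned}
|b(y,P)-b(y',P')|&\le C|P-P'|+C|y-y'||P|,\\
(b(y,P)-b(y,P')):(P-P')&\ge c\,|\sym((P-P')B(y))|^2 .
\end{aligned}
\end{equation}
Also $|\Psi(y,P)-\Psi(y',P)|\le C|y-y'||P|^2$. For compactly supported $\phi$ vanishing on $\Gamma$, Korn's inequality reads $\|D\phi\|_2\le C\|\sym(D\phi\,B)\|_2$.

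Let $Z$ be the $L^2$ norm of $Dz$ on the region considered, and let $\delta_hz=z(\cdot+h)-z$ for small $h$. Let $0\le\zeta\le1$ denote a cutoff function. In each step the norms are taken on a slightly smaller cube.

{\em Step 1: directions along the edge.} Let $h$ be parallel to $e_i$, $i\le n-2$. Translation by $\pm h$ preserves $\Gamma$. Test the equation and its translate with $\zeta^2\delta_hz$ and subtract. Use \eqref{b}, Korn's inequality for $\zeta\delta_hz$, and $\|\delta_hz\|_2\le|h|Z$. This gives
\[
\|\delta_hDz\|_2\le C|h|Z .
\]

{\em Step 2: the direction across the edge.} Let $h=-\eg e_{n-1}$ with $\eg>0$. Then $z(\cdot+h)$ vanishes on $\Gamma$, so $\tilde z=z+\zeta\delta_hz$ is a competitor. We have
\[
D\tilde z=(1-\zeta)Dz+\zeta Dz(\cdot+h)+\delta_hz\otimes D\zeta ,
\]
and the last term has $L^2$ norm at most $C\eg Z$. Convexity, followed by a change of variables, gives
\[
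\mathcal J(\tilde z)-\mathcal J(z)\le\int\zeta\big[\Psi(y,Dz(y+h))-\Psi(y,Dz(y))\big]dy+C\eg Z^2\le C\eg Z^2 .
\]
By the equation, \eqref{b} and Korn's inequality, the left hand side is at least $c\|D(\zeta\delta_hz)\|_2^2$. Combining this with Step 1, we get
\begin{equation}\label{tang}
\|\delta_hDz\|_2\le C|h|^{1/2}Z\quad\text{for every tangential }h .
\end{equation}

{\em Step 3: the normal direction.} Let $b_1,\dots,b_n$ be the columns of $b(y,Dz)$. By \eqref{b} they also satisfy \eqref{tang}. Moreover
\[
\partial_nb_n=-\sum_{i<n}\partial_ib_i,\qquad \partial_n(\partial_iz)=\partial_i(\partial_nz).
\]
Let $X$ be one of $b_n,\partial_1z,\dots,\partial_{n-1}z$, and let $X_\eg$ be its mollification at scale $\eg$ in the tangential variables. Then $\|X-X_\eg\|_2\le C\eg^{1/2}Z$. The identities above express $\partial_nX$ through tangential derivatives of functions satisfying \eqref{tang}. Since the derivatives of the mollifier have mean zero, $\|\partial_nX_\eg\|_2\le C\eg^{-1/2}Z$. Hence $\|\delta_hX\|_2\le C\eg^{1/2}Z$ for $h=\eg e_n$.

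For $\xi\in\R^n$ we have $|\sym((\xi\otimes e_n)B)|\ge c|\xi|$. So by \eqref{b}, $b_n$ is strongly monotone as a function of $\partial_nz$, and
\[
|\delta_h\partial_nz|\le C\Big(|\delta_hb_n|+\sum_{i<n}|\delta_h\partial_iz|+\eg|Dz|\Big).
\]
Thus \eqref{tang} holds for $h=\eg e_n$ as well.

{\em Step 4: the embedding.} Put $X=\zeta Dz$. Let $\mathcal A_\eg X(y)$ be the average of $X$ over the box $y+[0,\eg^{1/2}]^{n-2}\times[0,\eg]^2$, which has volume $\eg^{(n+2)/2}$. Steps 1--3 give $\|X-\mathcal A_\eg X\|_2\le C\eg^{1/2}Z$. The averages commute, so
\[
\mathcal A_\eg X-\mathcal A_{\eg/2}X=\mathcal A_\eg(X-\mathcal A_{\eg/2}X)-\mathcal A_{\eg/2}(X-\mathcal A_\eg X).
\]
Young's convolution inequality gives
\[
\|\mathcal A_\eg X-\mathcal A_{\eg/2}X\|_q\le C\eg^{\frac12-\frac{n+2}2(\frac12-\frac1q)}Z .
\]
The exponent is positive for $q<2+4/n$. Summing over dyadic $\eg$ yields $\|X\|_q\le CZ$.
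\end{proof}

The last lemma is a form of the Lewy--Stampacchia inequality \cite{LS}. It was used in Lemma~\ref{compact}, and $A$ is the operator defined there.

\begin{lemma}\label{LS}
Let $\Xi,\Theta\in(H^1)^*$ and $v,\tilde v\in H^1$. Suppose that $v\le\tilde v$ and that $\langle Av-\Xi,\varphi-v\rangle\ge0$ for all $\varphi\le\tilde v$. If $\Xi\ge\Theta$ and $A\tilde v\ge\Theta$, then $Av\ge\Theta$.
\end{lemma}

\begin{proof}
Let $y$ minimize $\frac12\|y\|^2-\langle\Theta,y\rangle$ over $\{y\ge v\}$. Then $\langle Ay-\Theta,\varphi-y\rangle\ge0$ for all $\varphi\ge v$. In particular $Ay\ge\Theta$.

Take $\varphi=\min\{y,\tilde v\}$ and add the inequality $\langle A\tilde v-\Theta,(y-\tilde v)_+\rangle\ge0$. This gives $\|(y-\tilde v)_+\|^2\le0$, so $v\le y\le\tilde v$.

We may therefore test the inequality for $v$ with $y$, and the inequality for $y$ with $v$. Adding them gives $\|y-v\|^2\le\langle\Theta-\Xi,y-v\rangle\le0$. Hence $v=y$.
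\end{proof}

\end{document}
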